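\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Lap}{\mathrm{Lap}}

\title{User-Level Private Hypothesis Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to one logarithmic factor, how many users are needed to solve \emph{any} hypothesis testing problem with user-level $\eps$-differential privacy when each user holds $m$ i.i.d.\ samples. Let $S(\eta,\beta)$ be the sample complexity of the problem under ordinary, item-level $\eta$-differential privacy with error probability $\beta$. Then the optimal number of users is
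\[
\tilde\Theta\left(\inf_{1\le t\le 1/\eps}\left\{\frac{S(t\eps,3^{-t})}{m}+\frac{1}{t\eps^2}\right\}\right).
\]
The domain and the two composite hypotheses are arbitrary. In particular, once there are about $1/\eps^2$ users, protecting whole users takes essentially no more samples in total than protecting single items. The general reduction of Ghazi et al.~\cite{GKK23} lowers the number of users by a factor of $\sqrt m$ rather than $m$, and loses a polynomial in $1/\eps$.

We also give a reduction from user-level to item-level privacy for every pure private algorithm with a finite range. As applications, we obtain nearly tight bounds for user-level identity and closeness testing, and for private identity testing of arbitrary Boolean product distributions.
\end{abstract}

\section{Introduction}

Differential privacy \cite{DMNS06} is meant to protect people, but most private statistical procedures protect one data point at a time. The two goals agree only if everyone contributes a single point. A patient, however, has many measurements, and a customer makes many purchases. \emph{User-level} privacy asks that the output be insensitive to the replacement of all $m$ points of one person. The usual requirement is then called \emph{item-level} privacy.

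Item-level private hypothesis testing is now well understood for many problems, and one would like to transfer this knowledge to users. Three general methods are available. One can keep a single point per user, which gains nothing from $m$. One can split the users into $O(1/\eps)$ groups and run a non-private test on each \cite{NRS07}, which multiplies the non-private cost by $1/\eps$. Or one can apply the reduction of Ghazi, Kamath, Kumar, Manurangsi, Meka and Zhang \cite{GKK23}. It gives approximate differential privacy and divides the number of users by $\sqrt m$, but multiplies it by a polynomial in $1/\eps$ and $\log(1/\delta)$. We will see that none of the three is optimal, even for uniformity testing. This leaves two questions.
\begin{enumerate}
\item Is the number of users needed for a testing problem determined by its item-level sample complexity, and if so, by what formula?
\item Can every pure item-level private algorithm be made pure user-level private, with savings in $m$ and without a polynomial loss in $1/\eps$?
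\end{enumerate}
We answer the first question for all testing problems, and the second for all algorithms with a finite range. Our starting point is the method that Narayanan \cite{Nar22} used for testing the mean of a Gaussian.

\subsection{User-Level Private Hypothesis Testing}

Let $\cX$ be any measurable space. We call its elements \emph{items}.

\begin{definition}[Item-Level and User-Level Privacy]
A randomized algorithm $\cA$ is \emph{$\eps$-differentially private} ($\eps$-DP) if $\P[\cA(\bX)\in O]\le e^{\eps}\,\P[\cA(\bX')\in O]$ for all events $O$ and all neighboring inputs $\bX,\bX'$. At the \emph{item level}, inputs lie in $\cX^s$ and neighbors differ in one item. At the \emph{user level}, inputs lie in $(\cX^m)^n$ and neighbors differ arbitrarily in one of the $n$ blocks of $m$ items.
\end{definition}

A testing problem is a pair of disjoint nonempty families $\cH_0,\cH_1$ of distributions on $\cX$. A test has \emph{error $\beta$} if, for $b\in\{0,1\}$ and every $P\in\cH_b$, it outputs $b$ with probability at least $1-\beta$ when all items are i.i.d.\ from $P$. Privacy is required on all inputs, however they were generated.

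\begin{definition}[Sample and User Complexity]
$S(\eta,\beta)$ is the least $s$ for which some item-level $\eta$-DP test on $s$ items has error $\beta$. $U_m(\eps)$ is the least $n$ for which some user-level $\eps$-DP test on $n$ users, each with $m$ items, has error $1/3$.
\end{definition}

For tests with constant error, $(\eps,\delta)$-DP and $(\eps+\delta)$-DP are equivalent up to constants \cite[Lemma 5]{ASZ18}. So our bounds on $U_m$ also cover approximate privacy. The notation $\tilde O$ and $\tilde\Theta$ hides factors polylogarithmic in the argument.

\subsection{Our Results}

\paragraph{A formula for every testing problem:} For $m\ge1$ and $0<\eps\le\frac12$, define
\[
\Phi=\inf_{1\le t\le1/\eps}\left\{\frac{S(t\eps,3^{-t})}{m}+\frac1{t\eps^2}\right\}.
\]

\begin{theorem}[Upper Bound]\label{thm:upper}
For every testing problem, $U_m(\eps)=O(\Phi\log\Phi)$, with an absolute implied constant.
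\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
For every testing problem, $U_m(\eps)\ge\Phi/51$.
\end{theorem}

A user-level private test is also item-level private. Taking $t=1$ therefore gives the following.

\begin{corollary}\label{cor:free}
With $S=S(\eps,1/3)$, we have $\dfrac Sm\le U_m(\eps)\le\tilde O\left(\dfrac Sm+\dfrac1{\eps^2}\right)$.
\end{corollary}

So if the item-level sample would fill at least $1/\eps^2$ users, then user-level privacy with the \emph{same} $\eps$ costs only a logarithmic factor, however large $m$ is. The threshold $1/\eps^2$ cannot be lowered: by Theorem~\ref{thm:discrete} below, detecting a bias $\alpha\le\eps$ in a coin takes $\Omega(\sqrt{S/m}/\eps)$ users.

\paragraph{Algorithms other than tests:} The upper bound extends to estimation and learning. We reproduce the entire output distribution of the given algorithm.

\begin{theorem}[General Reduction]\label{thm:general}
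Let $0<\eta,\eps,\beta\le1$, and let $\cA:\cX^s\to\cO$ be item-level $\eta$-DP, with $\cO$ finite. Put $D=\log(3|\cO|/\beta)$ and $\ell=\log(12n/\beta)$, and suppose that
\[
n\ge512\left(\frac sm+\frac{s\eta\ell}{m\eps}+\frac1\eps\sqrt{\frac{s\ell}{m}\min\{D,s\eta^2\}}+\frac D\eps\right).
\]
Then there is a user-level $\eps$-DP algorithm $\cA':(\cX^m)^n\to\cO$ with the following property. For every distribution $P$, the outputs of $\cA$ and $\cA'$ on i.i.d.\ items from $P$ are within total variation distance $\beta$.
\end{theorem}

For $\eta=\eps$ and constant $\beta$, the number of users is
\[
\tilde O\left(\frac sm+\min\left\{\frac{s}{\sqrt m},\ \frac1\eps\sqrt{\frac{sD}{m}}\right\}+\frac D\eps\right).
\]
The first entry of the minimum is a $\sqrt m$ saving under pure privacy, with no loss in $\eps$. The second shows that $\tilde O(s/m+D/\eps^2)$ users always suffice. The term $D/\eps$ is unavoidable in general, by the usual packing argument.

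\paragraph{Applications:} In \emph{identity testing}, items come from an unknown distribution $p$ on $[d]$, and we must distinguish $p=q$ from $\TV(p,q)\ge\alpha$ for a known $q$. In \emph{closeness testing}, $q$ is unknown too, and an item is a pair drawn from $p\times q$. Throughout, $d\ge2$ and $\alpha$ is at most a small absolute constant.

\begin{theorem}[Discrete Distributions]\label{thm:discrete}
Let
\[
\Psi=\frac{d^{1/2}}{\alpha^2m}+\frac{d^{1/2}}{\alpha\eps^{1/2}m}+\frac{d^{1/3}}{\alpha^{4/3}\eps^{2/3}m^{2/3}}+\frac1{\alpha\eps m^{1/2}}+\frac1\eps .
\]
For identity testing, $U_m(\eps)=\tilde O(\Psi)$ for every $q$, and $U_m(\eps)=\Omega(\Psi)$ for uniform $q$. For closeness testing,
\[
U_m(\eps)=\tilde\Theta\left(\Psi+\frac{d^{2/3}}{\alpha^{4/3}m}+\frac{d^{1/2}}{\alpha\eps^{1/2}m^{3/4}}\right).
\]
\end{theorem}

For comparison, let $\alpha$ be constant and $d$ large. Uniformity testing then takes $\tilde\Theta(\sqrt d/(m\sqrt\eps))$ users. Splitting into groups takes $\sqrt d/(m\eps)$. A reduction that runs an item-level $(\eps/\sqrt m)$-DP test takes at least $\sqrt d/(m^{3/4}\sqrt\eps)$, even if it has no other losses.

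Our proof also works when a user's items are independent but have different distributions. A sample from a product distribution is such a user, with one item per coordinate. This yields a result in the ordinary privacy model.

\begin{theorem}[Arbitrary Product Distributions]\label{thm:product}
For every product distribution $Q$ on $\{0,1\}^d$, there is an $\eps$-DP test with error $1/3$ that distinguishes $Q$ from all product distributions $P$ with $\TV(P,Q)\ge\alpha$, using
\[
\tilde O\left(\frac{d^{1/2}}{\alpha^2}+\frac{d^{1/2}}{\alpha\eps^{1/2}}+\frac{d^{1/3}}{\alpha^{4/3}\eps^{2/3}}+\frac1{\alpha\eps}\right)
\]
samples.
\end{theorem}

This matches the worst-case lower bound of Canonne et al.~\cite{CKMUZ20}. The upper bounds of \cite{CKMUZ20,Nar22} require $Q$ to be either balanced or extremely biased in every coordinate.

\paragraph{What we do not prove:} Our algorithms take exponential time, as does the reduction of \cite{GKK23}. We do not know whether the logarithm in Theorem~\ref{thm:upper} is necessary. Also, \cite{GKK23} accepts $(\eps,\delta)$-DP algorithms with arbitrary ranges, and Theorem~\ref{thm:general} does not cover those.

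\subsection{Related Work}

At the item level, private identity and closeness testing were studied in \cite{CDK17,ADR18,ASZ18,Zha21}, simple hypotheses in \cite{CKMSU19}, and Gaussian and product distributions in \cite{CKMUZ20,Nar22}. At the user level, there are nearly tight bounds for learning discrete distributions and for mean estimation \cite{LSY20,LSA21,NME22}. When $m$ is so large that each user could solve the task alone, there are reductions through replicability \cite{GKM21,BGH23}. Uniformity testing with user-level \emph{local} privacy was studied in \cite{CGS25}. We are not aware of an earlier characterization of user-level testing for composite hypotheses.

The closest work is \cite{GKK23}. It already exploits the randomness of each user's items, and takes a union bound over sets of deleted users. It requires the output distribution to move by only about $\eps$ when about $\log(1/\delta)/\eps$ users are deleted, which is the source of its loss. For pure privacy, it adapts the exponential mechanism to particular score functions and does not treat general algorithms.

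Several of our tools have precedents. Extending a private algorithm one output at a time is an idea of Borgs, Chayes, Smith and Zadik \cite{BCSZ18}. Low-sensitivity proxies computed from subsets of the input appear in \cite{CD20,LRSS25,SS26}. Part (c) of Lemma~\ref{lem:one} is a version of the level-one inequality \cite{Tal96}, and its proof by entropy is in the spirit of \cite{IMR14}. Our lower bound is a blowing-up argument. Cherapanamjeri and Lee \cite{CL24} use such an argument to show that robust estimators succeed with high probability.

\subsection{Roadmap}

Section~\ref{sec:overview} explains the ideas. Appendix~\ref{sec:prelim} lists the known results we use, and Appendix~\ref{sec:conc} proves our concentration bounds. Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:general} are proved in Appendices~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:general}. Appendix~\ref{sec:apps} contains the applications.

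\section{Technical Overview}\label{sec:overview}

\paragraph{Gaussian mean testing:} Narayanan \cite{Nar22} privatizes the statistic $\|\sum_iX_i\|^2$ as follows. On typical data, \emph{every} set of $k$ samples contributes within $k\Delta$ of what it should, where $\Delta$ is about the standard deviation of one sample's contribution. The reason is that a fixed set fluctuates by $\sqrt k\,\Delta$, and a union bound over $n^k$ sets costs only another factor of $\sqrt{k\log n}$. Clipping the statistic takes care of large $k$. The statistic is therefore Lipschitz on the typical datasets, and it can be extended to all datasets \cite{McS34} and released with Laplace noise.

We follow this plan with users in place of samples. The difficulty is that we have no formula for the statistic and no assumption on the distribution.

\paragraph{Theorem~\ref{thm:upper}:} Let $u$ be the probability that an item-level $\eps$-DP test outputs $1$ on a random subsample of the pooled $nm$ items. Condition on the pool. A fixed set of $k$ users then holds $km$ uniformly random items. If we delete these one at a time, $u$ evolves as a martingale.

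Item-level privacy bounds each step by $O(\eps)$. This alone gives a user a standard deviation of $\eps\sqrt m$, which is the familiar $\sqrt m$ saving. But a bounded function cannot be noticeably correlated with the presence of many different items. In every pool, the squared effects of all possible single deletions sum to $O(1)$. So a random step has variance $O(1/(nm))$, and a whole user has variance $O(1/n)$, \emph{independently of $m$}. Privacy is needed only to rule out rare large steps. A Bernstein-type bound now shows that every set of $k$ users moves $u$ by at most $k\Delta$, where
\[
\Delta\approx\sqrt{\frac{\log n}{n}}+\eps\log n.
\]
This is $\tilde O(\eps)$ once $n\ge1/\eps^2$, which explains Corollary~\ref{cor:free}.

With fewer users, we start from a $t\eps$-DP test with error $e^{-\Theta(t)}$ and use $\log u$. The gap between the hypotheses grows by a factor of $t$. The standard deviation of a user grows only by $\sqrt t$. Hence $1/(t\eps^2)$ users are enough.

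\paragraph{Theorem~\ref{thm:lower}:} The acceptance probability of a user-level test has bounded differences $\eps$ in only $n$ independent variables. Thresholding it gives a test with error $e^{-\Omega(t)}$, where $t\approx1/(n\eps^2)$. There is room to add noise of scale $1/t$, which makes this test $t\eps$-DP. So every user-level test yields an item-level test of the kind that the upper bound starts from.

\paragraph{Theorem~\ref{thm:general}:} We extend the log-probability of each output separately, and use the extensions as scores in the exponential mechanism \cite{MT07}. A union bound over outputs would be too expensive. We bound the expected relative error of each probability instead.

\subsection{Applications}

Identity testing needs an item-level test that is private and highly confident at once. We build one from a chi-squared statistic with linear tails. For product distributions we use the same test with one pool per coordinate, and delete items from the pools in a random order.

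\appendix

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Standard Facts}

Logarithms are natural, and all implied constants are absolute. The \emph{sensitivity} of a function is its largest change between neighboring inputs. We use the following facts.
\begin{itemize}
\item \emph{Laplace mechanism} \cite{DMNS06}. Adding $\Lap(b)$ noise to a function of sensitivity $\Delta$ is $(\Delta/b)$-DP. Also, $\P[\Lap(b)\ge x]=\frac12e^{-x/b}$ for $x\ge0$.
\item \emph{Bounded differences} \cite{McD89}. If $g$ is a function of $n$ independent variables, and each can change it by at most $c$, then $\P[g-\E g\ge x]\le\exp(-2x^2/(nc^2))$.
\item \emph{Maclaurin's inequality.} If $x_1,\dots,x_w\ge0$ have average $1$ and $R$ is a uniformly random $s$-subset of $[w]$, then $\E\prod_{i\in R}x_i\le1$.
\item \emph{Majority vote.} Running a private test with error $\beta\le\frac12$ on $r$ disjoint samples and taking the majority preserves the privacy parameter. The new error is at most $(4\beta(1-\beta))^{r/2}$. For $\beta=3^{-t}$ with $t\ge1$, this is at most $(8/9)^{rt/2}$.
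\end{itemize}

\subsection{Known Item-Level Bounds}

These results are needed only for Theorem~\ref{thm:discrete}. Write
\[
B(\eta)=\frac{d^{1/2}}{\alpha\eta^{1/2}}+\frac{d^{1/3}}{\alpha^{4/3}\eta^{2/3}}+\frac1{\alpha\eta}.
\]

\begin{theorem}[\cite{ASZ18,Zha21}]\label{thm:knownpriv}
Let $\eta\le1$. For uniformity testing, $S(\eta,1/3)=\Theta(\sqrt d/\alpha^2+B(\eta))$. For closeness testing, $S(\eta,1/3)=\Theta(\sqrt d/\alpha^2+d^{2/3}/\alpha^{4/3}+B(\eta))$.
\end{theorem}

\begin{theorem}[\cite{DGPP18,DGKPP21}]\label{thm:knownconf}
Let $t\ge1$. Even without privacy, error $3^{-t}$ requires $\Omega((\sqrt{dt}+t)/\alpha^2)$ items for uniformity testing, and $\Omega(d^{2/3}t^{1/3}/\alpha^{4/3})$ items for closeness testing.
\end{theorem}

\section{Concentration Bounds}\label{sec:conc}

Fix $0<\eta\le1$, $L>0$, and a measurable function
\begin{equation}\label{eq:a}
a:\cX^s\to[e^{-L},1]\quad\text{with}\quad a(z)\le e^\eta a(z')\ \text{ whenever $z,z'$ differ in one item.}
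\end{equation}
A \emph{pool} $W$ is a finite indexed collection of items. Items with different indices are regarded as distinct, even if their values agree. For $|W|\ge s$, let $R$ be a uniformly random ordered $s$-tuple of distinct items of $W$, and put
\[
u(W)=\E\,a(R)\in[e^{-L},1].
\]
The two lemmas of this section hold for every pool.

\begin{lemma}[Deleting One Item]\label{lem:one}
Let $|W|=w\ge2s$. For $i\in W$, put $r_i=u(W\setminus i)/u(W)-1$. Then
\[
\text{(a) }\ \sum_ir_i=0,\qquad\text{(b) }\ |r_i|\le\frac{4s\eta}{w},\qquad\text{(c) }\ \sum_ir_i^2\le\frac{22sL}{w}.
\]
\end{lemma}

\begin{proof}
Let $\gamma=s/w=\P[i\in R]\le\frac12$, and let $x_i=\E[a(R)\mid i\in R]/u(W)$. Conditioning on whether $i\in R$ gives $1=\gamma x_i+(1-\gamma)(1+r_i)$. Hence
\begin{equation}\label{eq:r}
r_i=-\frac{\gamma}{1-\gamma}(x_i-1),\qquad\text{so}\qquad|r_i|\le2\gamma|x_i-1|.
\end{equation}
Let $\pi$ be the law on tuples with density $a(R)/u(W)\le e^L$ with respect to the uniform law. Then $\pi(i\in R)=\gamma x_i$. These probabilities sum to $s$, so $\sum_ix_i=w$. This proves (a).

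Take a uniform tuple containing $i$, and replace $i$ by a uniform item outside the tuple. The result is a uniform tuple avoiding $i$. By \eqref{eq:a}, the conditional means of $a(R)$ given $i\in R$ and given $i\notin R$ are within a factor $e^\eta$ of each other. Since $u(W)$ lies between them, $e^{-\eta}\le x_i\le e^\eta$. Thus $|x_i-1|\le2\eta$, and (b) follows from \eqref{eq:r}.

For (c), Jensen's inequality and then Maclaurin's inequality give
\begin{equation}\label{eq:entropy}
\gamma\sum_ix_i\log x_i=\E_\pi\log\prod_{i\in R}x_i\le\log\E_\pi\prod_{i\in R}x_i\le L+\log\E\prod_{i\in R}x_i\le L.
\end{equation}
On $(0,e]$, the function $x\log x-x+1$ has second derivative at least $1/e$, so it is at least $(x-1)^2/(2e)$. Since $\sum_i(x_i-1)=0$, we get $\gamma\sum_i(x_i-1)^2\le2eL$. By \eqref{eq:r}, $\sum_ir_i^2\le8e\gamma L\le22\gamma L$.
\end{proof}

\begin{lemma}[Deleting Many Items]\label{lem:many}
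Let $|W|=N\ge4s$. Obtain $W'$ from $W$ by deleting a uniformly random set of $j\le N/2$ items. If $1\le|\lambda|\le N/(64s\eta)$, then
\[
\E\left(\frac{u(W')}{u(W)}\right)^{\lambda}\le\exp(2\lambda^2vj),\qquad\text{where } v=\frac{88s\min\{L,s\eta^2\}}{N^2}.
\]
\end{lemma}

\begin{proof}
Delete uniformly random items one at a time. The pool always has at least $N/2\ge2s$ items, and each step multiplies $u$ by a factor $1+r$. Condition on the earlier steps. By Lemma~\ref{lem:one}, $\E r=0$, $|r|\le b:=8s\eta/N$, and $\E r^2\le\min\{88sL/N^2,b^2\}\le v$.

We have $b\le|\lambda|b\le\frac18$. By Taylor's theorem, for some $|\xi|\le b$,
\[
(1+r)^\lambda=1+\lambda r+\tfrac12\lambda(\lambda-1)(1+\xi)^{\lambda-2}r^2 .
\]
Here $\frac12|\lambda(\lambda-1)|\le\lambda^2$ and $(1+\xi)^{\lambda-2}\le\exp(3|\lambda|\cdot\frac87b)\le2$. Therefore
\begin{equation}\label{eq:step}
\E(1+r)^\lambda\le\exp(2\lambda^2\,\E r^2).
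\end{equation}
Applying this to each of the $j$ steps proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

For $\bX\in(\cX^m)^n$ and $J\subseteq[n]$, let $\bX_J$ be the pool of items held by the users in $J$, and write $u(\bX)=u(\bX_{[n]})$. If the items are i.i.d.\ from $P$, then $\E u(\bX)=\E_{z\sim P^s}a(z)$. The main step is to replace $\log u$ by a function that has small user-level sensitivity everywhere.

\begin{proposition}\label{prop:ext}
Let $a$ satisfy \eqref{eq:a}, let $0<\Delta,\beta\le1$, and put $\ell=\log(4n/\beta)$. Suppose that
\begin{equation}\label{eq:n}
n\ge128\left(\frac sm+\frac{s\eta\ell}{m\Delta}+\frac1\Delta\sqrt{\frac{s\ell}m\min\{L,s\eta^2\}}+\frac L\Delta\right).
\end{equation}
Then there is a measurable $h:(\cX^m)^n\to\mathbb R$ with user-level sensitivity at most $2\Delta$ such that, for i.i.d.\ items from any distribution,
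\[
\P[h(\bX)\ne\log u(\bX)]\le\beta\qquad\text{and}\qquad\E\big|e^{h(\bX)}-u(\bX)\big|\le\beta\,\E u(\bX).
\]
\end{proposition}

\begin{proof}
\emph{The extension.} Let $F(J)=\log u(\bX_J)$ if $|J|\ge n/2$, and $F(J)=0$ otherwise. Define
\[
G(J)=\min_{I\subseteq J}\big\{F(I)+\Delta|J\setminus I|\big\},\qquad h(\bX)=\max_{J\subseteq[n]}\big\{G(J)-\Delta(n-|J|)\big\}.
\]
The value $G(J)$ depends only on the users in $J$, and $G(J\setminus i)\ge G(J)-\Delta$ for every $i$. Suppose that $\bX'$ differs from $\bX$ in user $i$, and that $J$ attains the maximum for $\bX$. Using the set $J\setminus i$ for $\bX'$ gives $h(\bX')\ge h(\bX)-2\Delta$. By symmetry, $h$ has sensitivity at most $2\Delta$.

\emph{Reduction to sets of deleted users.} Write $f=\log u(\bX)$. Taking $J=[n]$ for the lower bound and $I=J$ for the upper bound,
\begin{equation}\label{eq:sandwich}
\min_{T\subseteq[n]}\big\{F([n]\setminus T)+\Delta|T|\big\}\le h\le\max_{T\subseteq[n]}\big\{F([n]\setminus T)-\Delta|T|\big\}.
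\end{equation}
The inequality $|F([n]\setminus T)-f|\le\Delta|T|$ is trivial for $T=\emptyset$. It also holds for $|T|>n/2$, since then $\Delta|T|\ge L$. For all other $T$, put $Z_T=u(\bX_{[n]\setminus T})/u(\bX)$. Let $\lambda=2\ell/\Delta\ge1$ and
\[
\Xi=\sum_{1\le|T|\le n/2}\big(Z_T^{\lambda}+Z_T^{-\lambda}\big)e^{-\lambda\Delta|T|}.
\]
If $h>f$, then by \eqref{eq:sandwich} some $T$ in this sum has $Z_Te^{-\Delta|T|}\ge e^{h-f}>1$, so $\Xi\ge e^{h-f}$. If $h<f$, then some $T$ in the sum has $Z_Te^{\Delta|T|}<1$, so $\Xi\ge1$. In every case,
\begin{equation}\label{eq:xi}
\mathbf 1[h\ne f]\le\Xi\qquad\text{and}\qquad|e^h-u(\bX)|\le\Xi\cdot u(\bX).
\end{equation}

\emph{All sets at once.} We may generate $\bX$ by drawing a pool $W$ of $N=nm$ i.i.d.\ items and dealing them to the users in a uniformly random order. Condition on $W$. This fixes $u(\bX)=u(W)$. A fixed set $T$ of $k\le n/2$ users receives a uniformly random set of $km$ items. By \eqref{eq:n}, we have $N\ge4s$, $\lambda\le N/(64s\eta)$, and
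\[
2\lambda^2vm=704\,\ell\cdot\frac{s\ell\min\{L,s\eta^2\}}{m\Delta^2n^2}\le\ell .
\]
So Lemma~\ref{lem:many} gives
\begin{equation}\label{eq:moment}
\E[Z_T^{\pm\lambda}\mid W]\le e^{k\ell}.
\end{equation}
Since $e^{-\lambda\Delta k}=e^{-2k\ell}$, it follows that
\[
\E[\Xi\mid W]\le2\sum_{k\ge1}n^ke^{-k\ell}=2\sum_{k\ge1}(\beta/4)^k\le\beta .
\]
Taking expectations in \eqref{eq:xi}, first given $W$, proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Assume $\Phi<\infty$, and choose $t\in[1,1/\eps]$ that attains the infimum up to a factor of $2$. By majority vote, there is an item-level $t\eps$-DP test $\cA$ with error $e^{-10t}$ on $s=O(S(t\eps,3^{-t}))$ items. Apply Proposition~\ref{prop:ext} with
\[
a(z)=\max\{\P[\cA(z)=1],e^{-10t}\},\qquad L=10t,\qquad\eta=t\eps,\qquad\Delta=\frac{t\eps}2,\qquad\beta=\frac1{10}.
\]
Taking a maximum with a constant preserves the ratio bound, so \eqref{eq:a} holds. Our test outputs $1$ if $h(\bX)+\Lap(t)>-4t$. It is user-level $\eps$-DP, because $h$ has sensitivity at most $t\eps$.

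Under $\cH_0$, we have $\E u\le2e^{-10t}$. By Markov's inequality, $u\le20e^{-10t}\le e^{-7t}$ with probability at least $0.9$. Under $\cH_1$, we have $\E[1-u]\le e^{-10t}$, so $u\ge e^{-1}\ge e^{-t}$ with probability at least $0.9$. In both cases $\log u$ is then at least $3t$ away from the threshold, on the correct side. The error of the test is at most $0.1+\beta+\frac12e^{-3}<\frac13$.

Finally, the right side of \eqref{eq:n} is
\[
O\left(\frac{s\ell}m+\sqrt{\frac{s\ell}m\cdot\frac1{t\eps^2}}+\frac1\eps\right)=O\left(\frac{s\ell}m+\frac1{t\eps^2}\right)=O(\Phi\log(40n)),
\]
where we used $t\le1/\eps$. Since $\Phi\ge1/\eps\ge2$, some $n=O(\Phi\log\Phi)$ satisfies \eqref{eq:n}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Suppose that a user-level $\eps$-DP test on $n$ users has error $1/3$. Let $t=\max\{1,1/(3n\eps^2)\}$. Then $n\ge1/(3\eps)$, $t\le1/\eps$, and $S(t\eps,3^{-t})\le48nm$.
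\end{proposition}

\begin{proof}
Let $g(\bX)$ be the probability that the test outputs $1$. Its user-level sensitivity is at most $1-e^{-\eps}\le\eps$. Its mean is at most $1/3$ under $\cH_0$ and at least $2/3$ under $\cH_1$. Any two inputs differ in at most $n$ users, so $n\eps\ge1/3$. This also gives $t\le1/\eps$.

If $t=1$, the test itself shows that $S(\eps,1/3)\le nm$. Suppose instead that $t=1/(3n\eps^2)>1$. Arrange $48nm$ items into $48$ datasets of $n$ users each, and let $\bar g$ be the average of $g$ over them. Output $1$ if $\bar g+\Lap(1/(48t))>\frac12$.

The function $\bar g$ has sensitivity at most $\eps/48$, so the new test is $t\eps$-DP. By bounded differences over the $48n$ users, $\bar g$ deviates from its mean by $1/12$ in a given direction with probability at most
\[
\exp\left(-\frac{2\cdot48}{144\,n\eps^2}\right)=e^{-2t}.
\]
The noise does so with probability $\frac12e^{-4t}$. An error requires one of these two events, and $e^{-2t}+\frac12e^{-4t}\le3^{-t}$.
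\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Assume that $n=U_m(\eps)$ is finite, and take $t$ from Proposition~\ref{prop:lower}. Then $1/(t\eps^2)\le3n$, so $\Phi\le48n+3n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

For each $o\in\cO$, apply Proposition~\ref{prop:ext} to $a_o(z)=\max\{\P[\cA(z)=o],e^{-D}\}$, with $L=D$, $\Delta=\eps/4$, and $\beta/3$ in place of $\beta$. The hypothesis of the theorem implies \eqref{eq:n}. Call the resulting functions $u_o$ and $h_o$. The algorithm $\cA'$ outputs $o$ with probability proportional to $y_o=e^{h_o(\bX)}$. Replacing a user changes each $y_o$, and hence also their sum, by a factor of at most $e^{\eps/2}$. So $\cA'$ is user-level $\eps$-DP.

Let $\bar u_o(\bX)$ be the probability that $\cA$ outputs $o$ on a random $s$-tuple of distinct items of $\bX$. Then $\bar u$ is a probability vector, and its expectation is the output distribution of $\cA$ on $P^s$. We have $0\le u_o-\bar u_o\le e^{-D}$, so $\|u-\bar u\|_1\le\beta/3$. By Proposition~\ref{prop:ext},
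\[
\E\|y-\bar u\|_1\le\frac\beta3\sum_o\E u_o+\frac\beta3\le\frac\beta3\left(1+\frac\beta3\right)+\frac\beta3\le\beta .
\]
Normalizing $y$ moves it by $|\|y\|_1-1|\le\|y-\bar u\|_1$ in $\ell_1$ norm. Hence $\TV(y/\|y\|_1,\bar u)\le\|y-\bar u\|_1$. Averaging over $\bX$ and using the convexity of total variation distance completes the proof. \qed

\section{Applications}\label{sec:apps}

\subsection{An Item-Level Test with High Confidence}

We first record an exponential inequality for Poisson variables. Its proof is a standard martingale argument; compare \cite{Wu00}.

\begin{lemma}\label{lem:poisson}
Let $V\sim\Poi(\mu)$, and let $\varphi(x)=\psi(x+1)-\psi(x)$ satisfy $|\theta\varphi|\le\frac12$ on the nonnegative integers. Then $\E e^{\theta(\psi(V)-\E\psi(V))}\le\big(\E e^{4\theta^2\mu\varphi(V)^2}\big)^{1/2}$.
\end{lemma}

\begin{proof}
Write $V=V_\mu$ for a unit-rate Poisson process $(V_\tau)$. Then $M:=\psi(V)-\E\psi(V)$ equals $\int_0^\mu H_\tau\,(dV_\tau-d\tau)$, where $H_\tau=\E[\varphi(V)\mid V_{\tau-}]$. Since $\theta H$ is bounded, the variable $\exp\big(2\theta M-\int_0^\mu(e^{2\theta H_\tau}-1-2\theta H_\tau)\,d\tau\big)$ has mean $1$. By Cauchy--Schwarz and the bound $e^x-1-x\le x^2$ for $|x|\le1$, we get $(\E e^{\theta M})^2\le\E\exp(4\theta^2\int_0^\mu H_\tau^2\,d\tau)$. Now apply Jensen's inequality, first to the average over $\tau$ and then to the conditional expectation.
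\end{proof}

For $p,q\in[0,1]^d$, write $\tilde q_j=q_j+1/d$. Say that $p$ is \emph{far} from $q$ if
\[
\sum_j\min\left\{\frac{(p_j-q_j)^2}{\alpha\tilde q_j},\ |p_j-q_j|\right\}\ge\frac\alpha{32}.
\]

\begin{lemma}\label{lem:far}
The vector $p$ is far from $q$ in each of the following cases.
\begin{enumerate}
\item $p$ and $q$ are distributions on $[d]$ at total variation distance at least $\alpha$.
\item $p$ and $q$ are the means of product distributions on $\{0,1\}^d$ at total variation distance at least $\alpha$, and $q_j\le\frac12$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $p$ is not far from $q$, and let $J=\{j:|p_j-q_j|>\alpha\tilde q_j\}$. Then $\sum_{j\in J}|p_j-q_j|<\alpha/32$ and $\sum_{j\notin J}(p_j-q_j)^2/\tilde q_j<\alpha^2/32$.

In the first case $\sum_j\tilde q_j=2$, so Cauchy--Schwarz gives $\sum_{j\notin J}|p_j-q_j|\le\alpha/4$. The distance is less than $\alpha$, a contradiction.

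In the second case, total variation distance is subadditive over groups of coordinates. The coordinates in $J$ contribute at most $\alpha/32$. Those outside $J$ with $q_j\le1/d$ contribute at most $\alpha/4$, as in the first case. Each remaining coordinate has KL divergence at most $(p_j-q_j)^2/(q_j(1-q_j))\le4(p_j-q_j)^2/\tilde q_j$. By Pinsker's inequality, these together contribute at most $\alpha/4$. The total is again less than $\alpha$.
\end{proof}

\begin{lemma}\label{lem:counts}
Let $1\le t\le1/\eps$ and $s\ge C\big((\sqrt{dt}+t)/\alpha^2+B(\eps)\big)$, for a large absolute constant $C$. Given independent counts with laws $\Poi(sp_j)$, some test distinguishes $p=q$ from all $p$ far from $q$ with error $9^{-t}$. This test is $t\eps$-DP with respect to changes of $\ell_1$ norm at most $2$ in the counts.
\end{lemma}

\begin{proof}
Add an independent $\Poi(s/d)$ variable to each count. We obtain $V_j\sim\Poi(\mu_j)$ with $\mu_j=s(p_j+1/d)$, whose null value is $\nu_j=s\tilde q_j$. Put
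\[
\kappa=\min\{s/d,\sqrt{s/d},1/\alpha\},\qquad\bar\kappa=\max\{1,\kappa\},\qquad\sigma_j=\nu_j/\kappa .
\]
Since $\nu_j\ge s/d\ge\max\{\kappa,\kappa^2\}$, we have $\sigma_j\ge1$ and $\sigma_j^2\ge\nu_j$.

\emph{One coordinate.} Drop the index $j$, and write $\E_\mu$ for expectation under $V\sim\Poi(\mu)$. Let $\varphi(x)$ be $(x-\nu)/\sigma$ clipped to $[-5,5]$, shifted by a constant so that $\E_\nu\varphi=0$. Then $|\varphi|\le10$. Define $\psi$ by $\psi(x+1)-\psi(x)=\varphi(x)$ and $\E_\nu\psi=0$. Put $g(\mu)=\E_\mu\psi$ and $\delta=\mu-\nu$. Differentiating the Poisson probabilities gives
\[
g(\nu)=g'(\nu)=0,\qquad g'(\mu)=\E_\mu\varphi,\qquad g''(\mu)=\E_\mu[\varphi(V+1)-\varphi(V)]\in[0,1/\sigma].
\]
If $|\delta|\le\sigma$, then $\mu\le2\sigma^2$, so $|V-\mu|\le2\sigma$ with probability at least $\frac12$ by Chebyshev's inequality. On that event neither $V$ nor $V+1$ is clipped. Hence $g''(\mu)\ge1/(2\sigma)$ for $|\delta|\le\sigma$. With convexity, this gives, for all $\mu$,
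\begin{equation}\label{eq:g}
g(\mu)\ge\tfrac14\min\{\delta^2/\sigma,|\delta|\}.
\end{equation}

\emph{Exponential moments.} We claim that for $|\theta|\le1/(100\bar\kappa)$,
\begin{equation}\label{eq:mgf}
\log\E_\mu e^{\theta(\psi(V)-g(\mu))}=O\big(\theta^2(\kappa^2+\bar\kappa g(\mu))\big).
\end{equation}
By Lemma~\ref{lem:poisson}, it suffices to prove this bound for $\log\E_\mu e^{4\theta^2\mu\varphi(V)^2}$. If $|\delta|>\sigma$, then $\mu\le\kappa\sigma+|\delta|\le8\bar\kappa g(\mu)$ by \eqref{eq:g}, and the bound follows from $|\varphi|\le10$.

Now let $|\delta|\le\sigma$, so that $\mu\le2\bar\kappa\sigma$. Let $V'$ be an independent copy of $V$, and put $Y=V-V'$, $A=\min\{100,Y^2/\sigma^2\}$ and $\zeta=8\theta^2\mu$. Note that $(\varphi(V)-\varphi(V'))^2\le A$. Splitting $\varphi(V)$ into its mean and its centered part, and applying Jensen's inequality in $V'$,
\[
\E_\mu e^{4\theta^2\mu\varphi(V)^2}\le e^{\zeta g'(\mu)^2}\,\E e^{\zeta A}\le e^{\zeta g'(\mu)^2}\big(1+\zeta\,\E[Ae^{\zeta A}]\big).
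\]
For the first factor, $\mu g'(\mu)^2\le\mu\delta^2/\sigma^2\le8\bar\kappa g(\mu)$. For the second, we show that $\E[Ae^{\zeta A}]=O(\mu/\sigma^2)$.
\begin{itemize}
\item If $\mu\le1$, then $\zeta A\le1$ and $\E A\le2\mu/\sigma^2$.
\item If $\mu>1$, let $\Gamma=\min\{|Y|,Y^2/\mu\}$. The bounds $A\le10|Y|/\sigma$, $A\le Y^2/\sigma^2$ and $\mu\le2\bar\kappa\sigma$ give $\zeta A\le\Gamma/20$. Bernstein's inequality $\P[|Y|\ge x]\le2\exp(-x^2/(4\mu+2x/3))$ gives $\P[\Gamma\ge x]\le2e^{-x/5}$. So $\E e^{2\zeta A}\le3$. Also, $\E A^2\le\E Y^4/\sigma^4\le14\mu^2/\sigma^4$. Now apply Cauchy--Schwarz.
\end{itemize}
The second factor is thus $1+O(\theta^2\mu^2/\sigma^2)$. Finally, $\mu^2/\sigma^2\le2\kappa^2+2\delta^2/\sigma^2\le2\kappa^2+8g(\mu)$. This proves \eqref{eq:mgf}.

\emph{The test.} Let $Z=\sum_j\psi_j(V_j)$ and $\Lambda=s\kappa\alpha^2/128$. If $p=q$, then $\E Z=0$. If $p$ is far from $q$, then \eqref{eq:g} and $\kappa\alpha\le1$ give
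\[
\E Z\ge\frac s4\sum_j\min\left\{\frac{\kappa(p_j-q_j)^2}{\tilde q_j},|p_j-q_j|\right\}\ge\frac{s\kappa\alpha}4\cdot\frac\alpha{32}=\Lambda .
\]
Sum \eqref{eq:mgf} over $j$ and apply a Chernoff bound. This yields
\[
\P\left[|Z-\E Z|\ge\tfrac14\max\{\E Z,\Lambda\}\right]\le2\exp\left(-\Omega\left(\min\left\{\frac{\Lambda^2}{d\kappa^2},\frac\Lambda{\bar\kappa}\right\}\right)\right).
\]
The three terms of $B(\eps)$ correspond to the three possible values of $\kappa$, and they ensure that $\Lambda\ge C/(128\eps)\ge Ct/128$. The remaining terms in the bound on $s$ give $\Lambda/\kappa\ge Ct/128$ and $\Lambda^2/(d\kappa^2)\ge C^2t/128^2$. So the probability above is at most $2e^{-\Omega(Ct)}$.

Output $1$ if $Z+\Lap(20/(t\eps))>\Lambda/2$. A unit change in a count moves $Z$ by at most $10$, so this is $t\eps$-DP. The noise exceeds $\Lambda/4$ in absolute value with probability $e^{-\Lambda t\eps/80}=e^{-\Omega(Ct)}$. For large $C$, the total error is at most $9^{-t}$.
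\end{proof}

\subsection{Identity and Closeness Testing}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
\emph{Identity, upper bound.} Let $t=\max\{1,1/(\Psi\eps^2)\}$. Then $t\le1/\eps$ and $1/(t\eps^2)\le\Psi$. Let $s$ be the least integer allowed in Lemma~\ref{lem:counts}. We check that $s=O(m\Psi)$. Clearly $\sqrt d/\alpha^2+B(\eps)\le m\Psi$, which settles the case $t=1$. If $t>1$, the third and fourth terms of $\Psi$ give
\[
\frac{\sqrt{dt}}{\alpha^2}=\frac{\sqrt d}{\alpha^2\eps\sqrt\Psi}\le m\Psi\qquad\text{and}\qquad\frac t{\alpha^2}=\frac1{\alpha^2\eps^2\Psi}\le m\Psi .
\]
Given $4s$ items, draw $K\sim\Poi(s)$ and run the test of Lemma~\ref{lem:counts} on the histogram of the first $\min\{K,4s\}$ items. This is item-level $t\eps$-DP. Without the truncation, the counts would be independent Poisson variables, and $\P[K>4s]\le e^{-2s}\le9^{-t}$. By Lemma~\ref{lem:far}, the error is at most $2\cdot9^{-t}\le3^{-t}$. Hence $\Phi=O(\Psi)$, and Theorem~\ref{thm:upper} applies.

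\emph{Identity, lower bound.} Suppose that $n$ users suffice for uniform $q$. Since $nm\ge S(\eps,1/3)$, Theorem~\ref{thm:knownpriv} gives the first two terms of $\Psi$. Proposition~\ref{prop:lower} gives the last term. Together with Theorem~\ref{thm:knownconf}, it also gives $nm=\Omega((\sqrt{dt}+t)/\alpha^2)$ for some $t\ge1/(3n\eps^2)$. That is,
\[
n^{3/2}=\Omega\left(\frac{\sqrt d}{\alpha^2\eps m}\right)\qquad\text{and}\qquad n^2=\Omega\left(\frac1{\alpha^2\eps^2m}\right).
\]
These are the third and fourth terms.

\emph{Closeness, upper bound.} Take the test of Theorem~\ref{thm:knownpriv} with $\eta=\eps/\sqrt m$, and reduce its error to $0.1$ by majority vote. If it uses $s$ items, then Theorem~\ref{thm:general} with $\beta=0.1$ needs $\tilde O(s/m+1/\eps)$ users. This is the claimed bound, because
\[
\frac{B(\eps/\sqrt m)}m=\frac{d^{1/2}}{\alpha\eps^{1/2}m^{3/4}}+\frac{d^{1/3}}{\alpha^{4/3}\eps^{2/3}m^{2/3}}+\frac1{\alpha\eps m^{1/2}}.
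\]

\emph{Closeness, lower bound.} A closeness test gives a uniformity test by simulating the samples from $q$, so $n=\Omega(\Psi)$. By Proposition~\ref{prop:lower} and Theorem~\ref{thm:knownconf}, $nm=\Omega(d^{2/3}t^{1/3}/\alpha^{4/3})$ with $t=\max\{1,1/(3n\eps^2)\}$. The two entries of this maximum give the two remaining terms.
\end{proof}

\subsection{Product Distributions}

We now view the data as an $n\times d$ matrix. A user is a row, and an item is a single entry. All entries are independent, and those in the same column have the same distribution. Let $a$ be a function of $s\times d$ matrices that satisfies \eqref{eq:a} for changes of one entry. Let $u$ be its average when an ordered $s$-tuple of distinct entries is drawn independently from each column.

\begin{proposition}\label{prop:columns}
In this setting Proposition~\ref{prop:ext} holds, provided that in \eqref{eq:n} we set $m=1$ and replace $\min\{L,s\eta^2\}$ by $L\log(ed)$.
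\end{proposition}

\begin{proof}
The definition of $h$ and the bounds \eqref{eq:xi} are unchanged. Generate the matrix by drawing a pool of $n$ items for each column and dealing each pool to the rows in an independent random order. Condition on the pools. Deleting $k\le n/2$ fixed rows then deletes an independent uniform $k$-subset from each pool. It remains to prove \eqref{eq:moment}.

Consider any pools, with sizes $w_j\in[n/2,n]$. For entry $i$ of pool $j$, define $\gamma_j=s/w_j$, $x_{ij}$ and $r_{ij}$ as in Lemma~\ref{lem:one}. Parts (a) and (b) hold in each pool, with the same proofs. Put $L_j=\gamma_j\sum_ix_{ij}\log x_{ij}\ge0$. The tuples in different columns are independent, so Maclaurin's inequality applies to each column separately. The computation \eqref{eq:entropy}, with the product taken over all selected entries, therefore gives $\sum_jL_j\le L$. The rest of the proof of (c) gives
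\[
\frac1{w_j}\sum_ir_{ij}^2\le\frac{22sL_j}{w_j^2}\le\frac{88sL_j}{n^2}.
\]

Perform the $kd$ deletions one at a time, as follows. If pool $j$ still has $k_j\le k$ deletions to make, and $\rho=\sum_jk_j$, choose pool $j$ with probability $k_j/\rho$ and delete a uniform entry from it. In the end, the deleted sets are independent uniform $k$-subsets. Each step multiplies $u$ by a factor $1+r$ that satisfies, conditionally on the past,
\[
\E r=0,\qquad|r|\le\frac{8s\eta}n,\qquad\E r^2\le\min\left\{1,\frac k\rho\right\}\frac{88sL}{n^2}.
\]
We have $\sum_{\rho=1}^{kd}\min\{1,k/\rho\}\le k\log(ed)$. Also $\lambda\cdot8s\eta/n\le\frac18$, so \eqref{eq:step} applies to every step. Hence
\[
\E Z_T^{\pm\lambda}\le\exp\left(\frac{176\,\lambda^2sLk\log(ed)}{n^2}\right)\le e^{k\ell},
\]
where the last inequality is the modified condition \eqref{eq:n}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
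Let $p$ and $q$ be the means of $P$ and $Q$. By flipping coordinates, we may assume that $q_j\le\frac12$ for all $j$. Take $\Psi$, $t$ and $s$ as in the identity upper bound, with $m=1$. Then $s+1/(t\eps^2)=O(\Psi)$.

Given $4s$ rows, draw independent $K_j\sim\Poi(s)$, and count the ones among the first $\min\{K_j,4s\}$ entries of column $j$. Run the test of Lemma~\ref{lem:counts} on these counts. This is $t\eps$-DP for changes of one entry. Some column is truncated with probability at most $de^{-2s}\le9^{-t}$. So, by Lemma~\ref{lem:far}, the error is at most $3^{-t}$.

Now repeat the proof of Theorem~\ref{thm:upper} with this test, using Proposition~\ref{prop:columns} in place of Proposition~\ref{prop:ext}. The resulting test is $\eps$-DP for changes of an entire row. It has error $1/3$ as soon as $n$ exceeds a constant times
\[
s\ell+\sqrt{\frac{s\ell\log(ed)}{t\eps^2}}+\frac1\eps,\qquad\ell=\log(40n).
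\]
Since $\Psi\ge\sqrt d$, some $n=O(\Psi\log\Psi)$ suffices. With $m=1$, this is the stated bound.
\end{proof}

\end{document}
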